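\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{The}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\eM}{$\epsilon$-machine}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Past}{\overleftarrow{X}}
\newcommand{\Future}{\overrightarrow{X}}

\begin{document}

\title{Finite Pasts, Divergent Presents: A Trichotomy for Causal States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess entropy is the information shared by the predictive and retrodictive causal states. For every ergodic process of finite rank, and so for every ergodic finite hidden Markov process, we determine when these states are reached from finite sequences and what happens when they are not. The information in the length-$K$ causal states either converges exponentially to the statistical complexity, or diverges sublinearly but no slower than $\frac12\log K$, or grows linearly. The alternative is the same in both time directions. For a finite \eM\ that is not exactly synchronizing the growth is $\frac r2\log K+O(1)$, with $r$ a positive integer.
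\end{abstract}

\maketitle

\section{Introduction}

Causal states are defined by infinite sequences, while calculation and inference work with finite ones. Passing from one to the other can preserve the information that the past shares with the future and still misrepresent, without bound, the information that a process stores.

Crutchfield and Ellison~\cite{CE} examined this passage for the identity $\EE=I[\CS^+;\CS^-]$ of Refs.~\cite{CEM,EMC}. They introduced finite-length causal states and showed that these have the correct limiting information content when the forward and reverse \eM s are both finite and exactly synchronizing. Their argument uses a subset of the finite-length states that matches the true states and collects all of the probability. They left open the processes for which no such subset can be found.

Later work covers parts of this ground. The identity itself follows from sufficiency~\cite{JMC}. Finite-history predictions converge weakly to the causal states~\cite{LC}, and an observer of a finite \eM\ synchronizes to it exponentially fast, exactly or not~\cite{TCa,TCb,Ber}. Neither kind of convergence controls the entropy of the finite-length states. For uncountable state sets, the statistical complexity dimension and the ambiguity rate were introduced to describe divergent memory~\cite{JCa,JCb}. The two time directions can also differ greatly: a finite \eM\ can have an infinite reverse~\cite{EMJCR}, and the gap between the two statistical complexities can be arbitrarily large~\cite{Tho}.

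We settle the question for all ergodic processes of finite rank, with no assumption on the size of either \eM. The required subset exists if and only if there is a synchronizing word. Without one, the finite-length complexities diverge in one of two ways, and we give the rates. It follows, too, that the forward statistical complexity is finite exactly when the reverse one is. To our knowledge the classification, the divergence rates, and this symmetry are new.

\section{Background}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary process over a finite alphabet $\A$. Write $X_{s:t}=X_s\cdots X_{t-1}$, $\Past=X_{-\infty:0}$, and $\Future=X_{0:\infty}$. A word $w$ is \emph{allowed} if $\Pr(w)>0$. Logarithms are base two and $\langle\cdot\rangle$ denotes expectation. Implied constants never depend on the lengths $K$ and $L$.

We identify causal states with the distributions that they predict:
\[
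\CS^+=\Pr(\Future\,|\Past),\qquad \CS^-=\Pr(\Past\,|\Future).
\]
An \emph{atom} is a state of positive probability. The statistical complexities are $C_\mu^\pm=H[\CS^\pm]$. They are infinite unless the atoms have total probability one. The excess entropy is $\EE=I[\Past;\Future]$.

Following Ref.~\cite{CE}, $\CS^+_{KL}$ groups the pasts $X_{-K:0}$ that give the same distribution of $X_{0:L}$. Likewise, $\CS^-_{KL}$ groups the futures $X_{0:L}$ that give the same distribution of $X_{-K:0}$.

\begin{Def}
The \emph{rank} $d$ of a process is the rank of the matrix $[\Pr(uv)]$, indexed by all words $u$ and $v$.
\end{Def}

An $n$-state hidden Markov model generates a process with $d\le n$, and a repeatedly measured $n$-level quantum system one with $d\le n^2$. The linear description of finite-rank processes used below is classical~\cite{Hel,Upp,Jae}.

\begin{Def}
An allowed word $w$ is \emph{synchronizing} if $\Pr(uwv)\Pr(w)=\Pr(uw)\Pr(wv)$ for all words $u$ and $v$.
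\end{Def}

For a finite \eM\ this is the usual notion: all states that can emit $w$ are led by it to the same state. The machine is \emph{exactly synchronizing} if it has such a word. Rank, ergodicity, and the existence of a synchronizing word are unchanged by time reversal.

We repeatedly use one entropy bound. Appending an end marker to a random word $Y$ gives a prefix code, so Kraft's inequality yields
\begin{equation}
H[Y]\le\langle |Y|+1\rangle\log(|\A|+1).
\label{eq:word}
\end{equation}

\section{Two Limits}

Two separate limits arise as $K,L\to\infty$. The first concerns shared information, and it holds for every stationary process:
\begin{equation}
I[\CS^+_{KL};\CS^-_{KL}]=I[X_{-K:0};X_{0:L}]\to\EE=I[\CS^+;\CS^-].
\label{eq:identity}
\end{equation}
The first equality and the limit are Prop.~2 and Thm.~2 of Ref.~\cite{CE}. For the last equality, the Markov chain $\Past\to\CS^+\to\Future$ gives $\EE=I[\CS^+;\Future]$. The chain $\Past\to\CS^-\to\Future$ implies $\CS^+\to\CS^-\to\Future$, and so $I[\CS^+;\Future]=I[\CS^+;\CS^-]$. This is the argument of Ref.~\cite{JMC}, and we claim nothing new in it.

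The second limit concerns the states themselves and their entropies. It is the stronger statement through which Ref.~\cite{CE} reached the identity, and it is our subject. Theorem~\ref{thm:main} shows that there are exactly three possibilities:
\begin{center}
\begin{tabular}{cccc}
\hline
Class & Sync.\ word & $C_\mu^\pm$ & $H[\CS^\pm_{KK}]$\\
\hline
I & yes & finite & tends to $C_\mu^\pm$\\
II & no & finite & $\frac12\log K$ to $K^\gamma$, $\gamma<1$\\
III & no & infinite & linear in $K$\\
\hline
\end{tabular}
\end{center}

From here on the process is stationary, ergodic, and of finite rank $d$. We first set up the linear algebra. We then treat atomic and nonatomic causal states in turn and assemble the theorem.

\section{Predictions as Vectors}

Let $\pi$ be the distribution of $\Future$. For a signed measure $x$ on futures, let $x(w)$ be its mass on the futures that begin with $w$. Define $xT_w$ by $(xT_w)(Z)=x(wZ)$ for sets $Z$ of futures, so that $T_{uv}=T_uT_v$.

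The measures $\pi T_u$ are the rows of $[\Pr(uv)]$. They span a $d$-dimensional space $V$ that is invariant under every $T_w$, and we regard $T_w$ as an operator on $V$. Give $V$ the total variation norm and let $\Delta$ be the compact set of probability measures in $V$. For $x\in\Delta$ with $x(w)>0$, put
\[
x\cdot w=xT_w/x(w)\in\Delta .
\]

The prediction from $K$ symbols is $\eta_K^+=\pi\cdot X_{-K:0}$. Its reverse-time counterpart is $\eta_K^-$. We write
\[
C^\pm(K)=H[\eta^\pm_K].
\]
Martingale convergence and compactness give $\eta_K^+\to\CS^+\in\Delta$ in norm, almost surely. The predictive state $\CS_t$ at time $t$ obeys $\CS_{t+n}=\CS_t\cdot X_{t:t+n}$. We denote its distribution by $\nu$. This is Blackwell's measure~\cite{Bla}, with equivalent predictions identified.

\begin{Lem}
\label{lem:finite}
If $K,L\ge d-1$, then $H[\CS^+_{KL}]=C^+(K)$ and $H[\CS^-_{KL}]=C^-(L)$. Two allowed futures $w$ and $w'$ give the same retrodiction of $\Past$ exactly when the functionals $x\mapsto x(w)$ and $x\mapsto x(w')$ on $V$ are proportional.
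\end{Lem}

\begin{proof}
Let $F_n$ be the span of the functionals $x\mapsto x(w)$ with $|w|=n$. These spaces increase to $V^*$, and $\dim F_0=1$. If $F_{n+1}=F_n$, then $x(aw)=(xT_a)(w)$ shows that $F_{n+2}=F_{n+1}$. Hence $F_{d-1}=V^*$, and $\CS^+_{KL}$ and $\eta_K^+$ define the same partition. Time reversal gives the claim for $\CS^-_{KL}$. The last claim holds because the probability that $u$ precedes $w$ is $(\pi T_u)(w)/\pi(w)$, and the $\pi T_u$ span $V$.
\end{proof}

\begin{Lem}
\label{lem:dom}
There is $\kappa\ge1$ such that $|x(Z)|\le\kappa\|x\|\pi(Z)$ for all $x\in V$ and all measurable $Z$. In particular,
\begin{equation}
\Pr(uv)\le\kappa\Pr(u)\Pr(v),
\label{eq:dom}
\end{equation}
$\EE\le\log\kappa$, and $T_w\ne0$ exactly when $w$ is allowed.
\end{Lem}

\begin{proof}
Stationarity gives $0\le\pi T_u\le\pi$. Expand $x$ in a basis of such measures. The coefficients are $O(\|x\|)$, which gives the bound. Taking $x=\pi\cdot u$ gives Eq.~\eqref{eq:dom}, and the other claims follow.
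\end{proof}

Let $m\ge1$ be the least rank of $T_w$ over allowed words. Fix a nonempty allowed word $z$ that attains it, and set
\[
R=VT_z .
\]
A word is synchronizing exactly when $T_w$ has rank one, so such a word exists exactly when $m=1$. Words of minimal rank are a standard device in automata theory~\cite{BPR}.

\begin{Lem}
\label{lem:z}
(a) For any words $v$ and $b$, the restriction of $T_b$ to $RT_v$ is either zero or injective.

(b) If $w$ is allowed and ends in $z$, then $VT_w=R$.

(c) There is $n_0$ such that, under every $x\in\Delta$, any given window of $n$ symbols avoids $z$ with probability at most $2^{-\lfloor n/n_0\rfloor}$.
\end{Lem}

\begin{proof}
(a) If the restriction is nonzero, then $zvb$ is allowed, and so $m\le\dim RT_{vb}\le\dim RT_v\le m$.

(b) The space $VT_w$ lies in $R$ and has dimension at least $m$.

(c) By ergodicity, choose $n_0$ so that $X_{0:n_0}$ avoids $z$ with probability at most $1/(2\kappa)$. Under any $x\in\Delta$ this probability is at most $1/2$. After any observed word the conditional distribution again lies in $\Delta$, so the bound iterates.
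\end{proof}

The next lemma is a uniform version of the merging of opinions~\cite{BD}.

\begin{Lem}
\label{lem:merge}
As $n\to\infty$,
\[
\sup_{x\in\Delta}\ \sum_{|w|=n,\ x(w)>0}x(w)\,\|x\cdot w-\pi\cdot w\|\to0 .
\]
\end{Lem}

\begin{proof}
On $\Delta$ the sum equals the seminorm $g_n(x)=\sum_w\|xT_w-x(w)\,\pi\cdot w\|$, taken over allowed words of length $n$. For each word $u$,
\[
g_n(\pi T_u)\le\big\langle\|\eta^+_{n+|u|}-\eta^+_n\|\big\rangle\to0 .
\]
Seminorms that tend to zero on a basis of $V$ do so uniformly on bounded sets.
\end{proof}

\section{Atomic Causal States}

Let $D$ be the set of atoms of $\nu$. In this section and the next we assume that $D$ is nonempty. It may be infinite, but only finitely many of its elements can follow $z$. The next lemma is an analog of Furstenberg's observation that an atom of a stationary measure forces a finite invariant set~\cite{Fur}. His setting has independent invertible matrices. Ours are dependent and may be singular, so we need another argument.

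\begin{Lem}
\label{lem:atoms}
If $x\in D$ and $x(w)>0$, then $x\cdot w\in D$. Moreover, $\nu(D)=1$, and $D\cap R$ consists of exactly $m$ mutually singular measures $e_1,\dots,e_m$. They form a basis of $R$.
\end{Lem}

\begin{proof}
The first claim follows from $\nu(\{x\cdot w\})\ge\nu(\{x\})\,x(w)$. So the events $\{\CS_t\in D\}$ increase with $t$, up to null sets. They have equal probability, and ergodicity gives $\nu(D)=1$.

The measure $\pi T_u$ is the integral of $\CS^+$ over the event that the past ends in $u$. Hence $D$ spans $V$. Applying $T_z$ shows that $D\cap R$ spans $R$.

The state $\CS^+$ is a countably valued function of the past. By martingale convergence there are maps $f_n:\A^n\to D$ with
\[
\varepsilon_n=\Pr\big(\CS_n\ne f_n(X_{0:n})\big)\to0 .
\]
For $x\in D\cap R$, let $G_n(x)$ be the set of $w\in\A^n$ with $x(w)>0$ and $x\cdot w=f_n(w)$. Conditioning on $\CS_0=x$ gives
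\[
x(G_n(x))\ge1-\varepsilon_n/\nu(\{x\})\to1 .
\]
If $w\in G_n(x)\cap G_n(y)$, then $x\cdot w=y\cdot w$. Since $T_w$ is injective on $R$ by Lemma~\ref{lem:z}(a), this forces $x=y$. Distinct elements of $D\cap R$ therefore give probabilities tending to one to disjoint sets. So they are mutually singular, and hence linearly independent.
\end{proof}

Choose disjoint sets $Z_j$ of futures with $e_j(Z_j)=1$. If $w$ is allowed and ends in $z$, then
\begin{equation}
xT_w=\sum_{j=1}^m c_j^w(x)\,e_j,\qquad c_j^w(x)=x(wZ_j).
\label{eq:coef}
\end{equation}

\begin{Lem}
\label{lem:coef}
The functionals $c_1^w,\dots,c_m^w$ are linearly independent, and $c_j^w(\pi)>0$ for every $j$.
\end{Lem}

\begin{proof}
Independence follows from Lemma~\ref{lem:z}(b). If $\pi(wZ_j)=0$, then Lemma~\ref{lem:dom} makes $c_j^w$ vanish identically, contradicting independence.
\end{proof}

\begin{Prop}
\label{prop:sym}
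If $\CS^+$ has an atom, then $C_\mu^+<\infty$ and $\CS^-$ has an atom.
\end{Prop}

\begin{proof}
Let $Y^*$ be the part of the past after the last occurrence of $z$. Then $\CS^+=e_j\cdot Y^*$ for some $j$, so $C_\mu^+\le\log m+H[Y^*]$. The length $|Y^*|$ has an exponential tail by Lemma~\ref{lem:z}(c). Equation~\eqref{eq:word} makes the bound finite.

The event $\Future\in zZ_1$ has probability $c_1^z(\pi)>0$. Given this event, the sequence after $z$ has distribution $e_1$. Let $v_n$ be its first $n$ symbols. Mutual singularity gives $e_j(v_n)/e_1(v_n)\to0$ almost surely for $j\ne1$. So the probability that a word $u$ precedes $zv_n$ is
\[
\frac{\sum_jc_j^z(\pi T_u)\,e_j(v_n)}{\sum_jc_j^z(\pi)\,e_j(v_n)}
\longrightarrow\frac{c_1^z(\pi T_u)}{c_1^z(\pi)} .
\]
The limit is not random. Thus $\CS^-$ is almost surely constant on an event of positive probability.
\end{proof}

We can now say when the finite-length states reach the causal states.

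\begin{Prop}
\label{prop:reach}
If $m=1$, then $\Pr(\eta_K^+\ne\CS^+)$ and $|C^+(K)-C_\mu^+|$ decay exponentially in $K$. If $m\ge2$, then $\Pr(\eta^+_K=\CS^+)=0$ for every $K$.
\end{Prop}

\begin{proof}
Let $m=1$, and let $\chi$ be the indicator that $X_{-K:0}$ avoids $z$. When $\chi=0$, both $\eta_K^+$ and $\CS^+$ equal $e_1\cdot Y^*$. When $\chi=1$, they are still functions of $X_{-K:0}$ and of $Y^*$, respectively. By Eq.~\eqref{eq:word}, both $H[\eta_K^+|\CS^+]$ and $H[\CS^+|\eta_K^+]$ are at most
\[
H[\chi]+\big\langle\chi\,(K+|Y^*|+1)\big\rangle\log(|\A|+1).
\]
This is exponentially small, by Lemma~\ref{lem:z}(c) and the Cauchy--Schwarz inequality.

Let $m\ge2$ and suppose that $\pi\cdot w\in D$. Extend $w$ to an allowed word $w'$ ending in $z$. Then $\pi\cdot w'$ is one of the $e_j$, by Lemma~\ref{lem:atoms}. But Lemma~\ref{lem:coef} says that all $m$ of its coefficients are positive. So $\eta_K^+$ never lies in $D$, whereas $\CS^+$ almost surely does.
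\end{proof}

\section{Loops and Likelihood Ratios}

Assume now that $m\ge2$. After seeing $z$, an observer holds $m$ hypotheses about the state, and no finite word eliminates any of them. The finite-length state must record their likelihood ratios. These ratios perform a random walk, whose entropy we now calculate.

\begin{Def}
A word $u$ is a \emph{loop} if $e_j(u)>0$ and $e_j\cdot u=e_j$ for all $j$. For a loop, set
\[
\ell(u)=\Big(\log\frac{e_j(u)}{e_1(u)}\Big)_{j=1}^m .
\]
Let $Q$ be the span over $\mathbb Q$ of the differences $\ell(u)-\ell(v)$, where $u$ and $v$ are loops of equal length. The \emph{likelihood rank} is $r=\dim_{\mathbb Q}Q$, possibly infinite.
\end{Def}

Concatenations of loops are loops, and $\ell(uv)=\ell(u)+\ell(v)$. Comparing $u^{|v|}$ with $v^{|u|}$ shows that, for any two loops,
\begin{equation}
|v|\,\ell(u)-|u|\,\ell(v)\in Q .
\label{eq:Q}
\end{equation}
For $q\ge1$, let $\mathcal U_q$ be the set of loops of length at least $q$ that have no other such loop as a prefix.

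\begin{Lem}
\label{lem:loops}
Under each $e_j$, the future is a concatenation of independent words from $\mathcal U_q$ with distribution $u\mapsto e_j(u)$. Their lengths have an exponential tail. Moreover, $r\ge1$.
\end{Lem}

\begin{proof}
Suppose that $v$ ends in $z$ and $e_j(v)>0$ for one $j$. Then $T_v$ maps $R$ injectively into itself. So $e_i(v)>0$ for all $i$, and by Lemma~\ref{lem:atoms} the map $e_i\mapsto e_i\cdot v$ is a permutation $\sigma$. For each permutation that arises, fix a word $v_\sigma$ that induces $\sigma^{-1}$. A power of $v$ will do.

Now read a future drawn from $e_j$. Given any prefix, a new occurrence of $z$ is completed within $n_0$ symbols with probability at least $1/2$. At the first completion, the whole word read so far induces some $\sigma$. It is followed by $v_\sigma$ with probability at least $\min_{i,\sigma}e_i(v_\sigma)>0$, and the whole word is then a loop. Hence the first loop prefix of length at least $q$ exists, and its length has an exponential tail. After it, the conditional distribution is $e_j$ again. This proves the first two claims.

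If $r=0$, then Eq.~\eqref{eq:Q} gives a constant $\beta$ with $e_2(u)=2^{\beta|u|}e_1(u)$ for every loop. Both $e_1$ and $e_2$ sum to one over $\mathcal U_1$, so $\beta=0$. The first claim then gives $e_1=e_2$, a contradiction.
\end{proof}

Return to the stationary process and fix $q$. Let $W$ be the shortest prefix of $\Future$ that ends in $z$, and define $J$ by $\CS_{|W|}=e_J$. Given $(W,J)$, the rest of the future has distribution $e_J$. It splits into independent words $U_1,U_2,\dots$ from $\mathcal U_q$. If $|W|\le K$, write
\[
X_{0:K}=W\,U_1\cdots U_N\,Y,
\]
where $Y$ is a proper prefix of $U_{N+1}$. Otherwise let $N=0$ and let $Y$ be empty. Put
\[
B=(J,W,Y),\qquad\Lambda=\ell(U_1\cdots U_N).
\]

\begin{Lem}
\label{lem:reduce}
For each fixed $q$ and for both signs,
\[
C^\pm(K)=H[\Lambda|B]+O(1).
\]
\end{Lem}

\begin{proof}
If $|Y|=k\ge1$, then one of the $U_i$ starts at time $K-k$ and is longer than $k$. This has probability at most $\max_j\Pr(|U_1|>k\,|J=j)$. Thus $|Y|$ and $|W|$ have bounded means, and $H[B]=O(1)$ by Eq.~\eqref{eq:word}.

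It remains to show that, given $B$, the predictive and retrodictive states of the word $X_{0:K}$ are each in bijection with $\Lambda$. If $|W|>K$, then $B$ determines all three. Otherwise, up to a positive factor independent of $x$,
\[
xT_{X_{0:K}}\propto\sum_j2^{\Lambda_j}\,c_j^W(x)\;e_jT_Y .
\]
Since $e_J(Y)>0$, Lemma~\ref{lem:z}(a) shows that the positive measures $e_jT_Y$ are linearly independent. In particular, every $e_j(Y)$ is positive.

The predictive state corresponds to the line spanned by
\[
\sum_j2^{\Lambda_j}c_j^W(\pi)\;e_jT_Y .
\]
By Lemma~\ref{lem:finite}, the retrodictive state corresponds to the line spanned by the functional
\[
\sum_j2^{\Lambda_j}e_j(Y)\;c_j^W .
\]
By Lemma~\ref{lem:coef}, each is a combination, with coefficients $2^{\Lambda_j}$, of independent vectors determined by $B$. As $\Lambda_1=0$, each line determines $\Lambda$ and is determined by it.
\end{proof}

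For the lower bound we extract a multinomial part from the walk, as is done in proofs of local limit theorems~\cite{McD}.

\begin{Prop}
\label{prop:lower}
For every integer $k$ with $1\le k\le r$,
\[
C^\pm(K)\ge\tfrac k2\log K-O(1).
\]
\end{Prop}

\begin{proof}
Choose $k$ pairs of loops $(v_i,v_i')$, with $|v_i|=|v_i'|$, whose differences $\ell(v_i')-\ell(v_i)$ are independent over $\mathbb Q$. Let $u_0=v_1\cdots v_k$, and obtain $u_i$ from $u_0$ by replacing $v_i$ with $v_i'$. These $k+1$ loops have a common length $q$, so they lie in $\mathcal U_q$. Parse with this $q$.

Call an index $i\le N$ \emph{marked} if $U_i\in\{u_0,\dots,u_k\}$, and let $N'$ be the number of marked indices. Let $B'$ consist of $B$, $N$, the marked indices, and the unmarked words among $U_1,\dots,U_N$.

When $|W|\le K$, a given parse has probability $\Pr(W,J)\,e_J(Y)\prod_{i\le N}e_J(U_i)$. Replacing a marked word by another $u_i$ gives a valid parse with the same $B'$. So, given $B'$, the marked words are independent, with probabilities proportional to $e_J(u_0),\dots,e_J(u_k)$.

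Their counts are multinomial. They are determined by $\Lambda$, because the $\ell(u_i)-\ell(u_0)$ are independent over $\mathbb Q$. By Stirling's formula, every value of the count vector has probability $O((1+N')^{-k/2})$. Hence
\[
H[\Lambda|B]\ge H[\Lambda|B']\ge\tfrac k2\langle\log(1+N')\rangle-O(1).
\]

Take $c>0$ small. By Lemmas~\ref{lem:z}(c) and \ref{lem:loops} and Chebyshev's inequality, the following hold together with probability $1-O(1/K)$: $|W|\le K/2$; the first $\lfloor cK\rfloor$ words $U_i$ have total length at most $K/2$; and at least a fixed positive fraction of them lie in $\{u_0,\dots,u_k\}$. Thus $\langle\log(1+N')\rangle\ge\log K-O(1)$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{Prop}
\label{prop:sublinear}
There is $\gamma<1$ with $C^\pm(K)=O(K^\gamma)$.
\end{Prop}

\begin{proof}
Take $q=1$ and an integer $t$. The vector $\Lambda$ is determined by the multiplicities of the words of length at most $t$ among $U_1,\dots,U_N$, together with the list of longer words. There are at most $|\A|^{t+1}$ multiplicities, each at most $K$. Since $N\le K$, the list, written with separators, has mean length $O(K2^{-ct})$ for some $c>0$. Equation~\eqref{eq:word} gives
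\[
H[\Lambda]\le|\A|^{t+1}\log(K+1)+O(1+K2^{-ct}).
\]
Choose $t=\lfloor\log K/(2\log|\A|)\rfloor$ and apply Lemma~\ref{lem:reduce}.
\end{proof}

To match Prop.~\ref{prop:lower} when $r$ is finite, we need the walk to lie on a lattice and to have steps of finite variance there. For a finite \eM\ this is immediate, since $e_j(u)$ is a product of $|u|$ transition probabilities. In general we use the following result on heights.

\emph{Heights} (Moriwaki~\cite{Mor}; see also Ref.~\cite{CM}, Ch.~3). Let $\mathbb F$ be a field finitely generated over $\mathbb Q$. There is a measure space $\Omega$ of absolute values $|\cdot|_\omega$ on $\mathbb F$ with these properties. The archimedean ones have finite total measure. For each nonzero $\alpha\in\mathbb F$, the function $\omega\mapsto\log|\alpha|_\omega$ is integrable and has integral zero (the product formula). For each $t$, only finitely many nonzero $\alpha\in\mathbb F$ satisfy $\int\big|\log|\alpha|_\omega\big|\,d\omega\le t$ (the Northcott property). For number fields this is the classical Weil height.

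\begin{Lem}
\label{lem:height}
If $r<\infty$, then the additive group $\Gamma$ generated by the $\ell(u)$ has a finite basis. In that basis the integer coordinates of $\ell(u)$ are $O(|u|)$.
\end{Lem}

\begin{proof}
Fix a basis of $V$. Let $\Xi$ be the finite set of nonzero coordinates of the $e_j$, of the operators $T_a$ for $a\in\A$, and of the total-mass functional. Let $\mathbb F=\mathbb Q(\Xi)$. For $g\in\Gamma$, each $2^{g_j}$ is a nonzero element of $\mathbb F$. So
\[
\Phi(g)=\big(\omega\mapsto\log|2^{g_j}|_\omega\big)_{j=1}^m
\]
defines a homomorphism from $\Gamma$ to $L^1(\Omega)^m$.

By the Northcott property, each ball has a finite preimage. As $\Gamma$ is torsion-free, $\Phi$ is injective and has discrete image. By Eq.~\eqref{eq:Q}, the image lies in a real subspace of dimension at most $r+1$. It is therefore a lattice, and the coordinates of $g$ are $O(\|\Phi(g)\|)$.

The product formula gives
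\[
\int\Big|\log\Big|\frac{e_j(u)}{e_1(u)}\Big|_\omega\Big|\,d\omega
=2\int\log\max_{i\in\{1,j\}}|e_i(u)|_\omega\,d\omega .
\]
Each $e_i(u)$ is a sum of at most $d^{|u|+1}$ products of $|u|+2$ elements of $\Xi$. The last integrand is thus at most $(|u|+2)\sum_{\alpha\in\Xi}\log^+|\alpha|_\omega$, plus $(|u|+1)\log d$ if $\omega$ is archimedean. Integrating gives $\|\Phi(\ell(u))\|=O(|u|)$.
\end{proof}

\begin{Prop}
\label{prop:upper}
If $r<\infty$, then $C^\pm(K)\le\frac r2\log K+O(1)$.
\end{Prop}

\begin{proof}
Among the coordinates of Lemma~\ref{lem:height}, choose $r$ that together are injective on $Q$. Let $\psi(u)\in\mathbb Z^r$ be these coordinates of $\ell(u)$. Among loops of a given length, $\psi$ determines $\ell$.

Take $q=1$. The length of $U_1\cdots U_N$ is a function of $B$. So, given $B$, the vector $\Psi=\sum_{i\le N}\psi(U_i)$ determines $\Lambda$.

Choose $\beta_J\in\mathbb R^r$ so that $\psi(U_i)-\beta_J|U_i|$ has mean zero given $J$. Given $(W,J)$, these vectors are independent and identically distributed. They have finite variance by Lemmas~\ref{lem:loops} and \ref{lem:height}. Since $N\le K$, Doob's maximal inequality gives
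\[
\Big\langle\big\|\Psi-\beta_J|U_1\cdots U_N|\big\|^2\Big\rangle=O(K).
\]
The subtracted vector is a function of $B$. Hence each coordinate of $\Psi$ has mean conditional variance $O(K)$ given $B$.

An integer variable of variance $s^2$ has entropy at most $\frac12\log(s^2+\frac1{12})$ plus a universal constant~\cite{CT}. Summing over the $r$ coordinates and using Jensen's inequality gives $H[\Lambda|B]\le\frac r2\log K+O(1)$.
\end{proof}

\section{Nonatomic Causal States}

It remains to treat the case in which $\nu$ has no atoms. For independent invertible matrices, estimates like the next one are known from the regularity theory of stationary measures~\cite{Gui,BQ}. Our argument reads the word in both directions. Read forward, the current state is nearly fixed by the latest block. Read backward, a prescribed final state confines it to a short list.

\begin{Prop}
\label{prop:linear}
If $\nu$ has no atoms, there is $n$ such that, for all $K$ and all $s\in\Delta$,
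\[
\Pr(\eta_K^+=s)\le2^{1-\lfloor K/n\rfloor}.
\]
\end{Prop}

\begin{proof}
Put $\delta=1/(32\kappa)$. Choose $t$ so that the bound in Lemma~\ref{lem:z}(c) is at most $\delta$ for windows of length $t$. Let $n_t$ be the number of words of length at most $t$. Since $\nu$ is nonatomic and $\Delta$ is compact, there is $\rho>0$ such that every closed ball of radius $2\rho$ has $\nu$-measure at most $\delta/n_t$. By Lemma~\ref{lem:merge}, choose $n\ge t$ so that, for all $x\in\Delta$,
\begin{equation}
x\{w\in\A^n:\|x\cdot w-\pi\cdot w\|>\rho\}\le\delta/n_t .
\label{eq:close}
\end{equation}
Average this over $x=\CS_0$ and recall that $\CS_n=\CS_0\cdot X_{0:n}$ has distribution $\nu$. This gives, for all $y\in\Delta$,
\begin{equation}
\Pr\big(\|\pi\cdot X_{0:n}-y\|\le\rho\big)\le2\delta/n_t .
\label{eq:spread}
\end{equation}

Fix $s$. For a word $b$, let $\mathcal Y(b)$ be the set of $y\in\Delta$ such that $y(b)>0$, $y\cdot b=s$, and $y\in RT_v$ for some $v$ with $|v|\le t$. By Lemma~\ref{lem:z}(a), each $v$ contributes at most one point. So $|\mathcal Y(b)|\le n_t$.

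Let $k=\lfloor K/n\rfloor$ and write $X_{0:K}=w_0w_1\cdots w_k$, where $|w_i|=n$ for $i\ge1$. Put $x_i=\pi\cdot w_0\cdots w_i$ and $b_i=w_{i+1}\cdots w_k$.

Call an index $i\ge1$ \emph{bad} if the last $t$ symbols of $w_i$ avoid $z$ or if $\|x_i-\pi\cdot w_i\|>\rho$. This event is determined by $w_0,\dots,w_i$. Given the earlier blocks, $w_i$ is drawn from $x_{i-1}$. By the choice of $t$ and Eq.~\eqref{eq:close}, the event has conditional probability at most $2\delta\le1/16$.

Call $i$ a \emph{hit} if $\pi\cdot w_i$ is within $\rho$ of a point of $\mathcal Y(b_i)$. This event is determined by $w_i,\dots,w_k$. Given the later blocks, Eq.~\eqref{eq:dom} bounds the distribution of $w_i$ by $\kappa$ times its stationary distribution. By Eq.~\eqref{eq:spread}, the event has conditional probability at most $2\kappa\delta=1/16$.

By successive conditioning, any $j$ given indices are all bad with probability at most $16^{-j}$. Conditioning in the reverse order gives the same bound for hits.

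Suppose that $x_k=s$ and $i$ is not bad. Then $x_i\in\mathcal Y(b_i)$ and $\|x_i-\pi\cdot w_i\|\le\rho$, so $i$ is a hit. Thus $x_k=s$ requires at least $k/2$ bad indices or at least $k/2$ hits. A union bound over sets of indices gives
\[
\Pr(x_k=s)\le2\cdot2^k\,16^{-k/2}=2^{1-k}.
\]
By stationarity, $x_k$ has the distribution of $\eta_K^+$.
\end{proof}

\section{Three Classes}

We now collect these results.

\begin{The}
\label{thm:main}
Consider a stationary ergodic process of finite rank $d$ over a finite alphabet. Then
\[
\lim_{K,L\to\infty}I[\CS^+_{KL};\CS^-_{KL}]=I[\CS^+;\CS^-]=\EE<\infty .
\]
For $K,L\ge d-1$ we have $H[\CS^+_{KL}]=C^+(K)$ and $H[\CS^-_{KL}]=C^-(L)$. The process lies in exactly one of the following classes, and its time reversal lies in the same one.

\textbf{I.} There is a synchronizing word. Then both $C_\mu^\pm$ are finite, and $\Pr(\eta_K^\pm\ne\CS^\pm)$ and $|C^\pm(K)-C_\mu^\pm|$ decay exponentially.

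\textbf{II.} There is no synchronizing word, and $\CS^+$ has an atom. Then both $C_\mu^\pm$ are finite, $C^+(K)-C^-(K)=O(1)$, and for some $\gamma<1$,
\[
\tfrac12\log K-O(1)\le C^\pm(K)\le O(K^\gamma).
\]
The likelihood rank satisfies $r\ge1$. If it is finite, then
\[
C^\pm(K)=\tfrac r2\log K+O(1).
\]
If it is infinite, then $C^\pm(K)/\log K\to\infty$.

\textbf{III.} $\CS^+$ has no atom. Then $\CS^-$ has none, both $C_\mu^\pm$ are infinite, and $C^\pm(K)=\Theta(K)$.

In classes II and III, $\Pr(\eta^\pm_K=\CS^\pm)=0$ for every $K$.
\end{The}

\begin{proof}
The opening statements are Eq.~\eqref{eq:identity} and Lemmas~\ref{lem:finite} and \ref{lem:dom}. If $m=1$, then $\CS^+=\pi\cdot z$ whenever the past ends in $z$, so $\CS^+$ has an atom. The classes are therefore exclusive and exhaustive.

Apply Prop.~\ref{prop:sym} to the process and to its reversal. It shows that $\CS^+$ has an atom exactly when $\CS^-$ does, and that both complexities are then finite. The existence of a synchronizing word is also invariant under reversal, so each class is.

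Class I is now Prop.~\ref{prop:reach}, applied in both directions. Class II follows from Lemmas~\ref{lem:loops} and \ref{lem:reduce} and Props.~\ref{prop:lower}--\ref{prop:upper}. In class III, Prop.~\ref{prop:linear} gives $\lfloor K/n\rfloor-1\le C^+(K)\le K\log|\A|$, and likewise in reverse.

The last claim is Prop.~\ref{prop:reach} in class II. In class III it holds because $\eta^\pm_K$ takes finitely many values, none of which is an atom.
\end{proof}

\begin{Cor}
For an ergodic process of finite rank, the following are equivalent:

(a) there is a synchronizing word;

(b) $\eta^+_K=\CS^+$ with positive probability for some $K$;

(c) $\liminf_K C^+(K)/\log K<1/2$;

(d) $H[\CS^+_{KL}]$, $H[\CS^-_{KL}]$, and $H[\CS^+_{KL},\CS^-_{KL}]$ converge to the corresponding entropies of $\CS^+$ and $\CS^-$, and these are finite.
\end{Cor}

\begin{proof}
Each holds in class I and fails in classes II and III. The joint entropy is the sum of the other two minus the mutual information.
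\end{proof}

\begin{Cor}
For an ergodic process of finite rank, $C_\mu^+<\infty$ if and only if $C_\mu^-<\infty$. If the forward \eM\ is finite but not exactly synchronizing, then $C^\pm(K)=\frac r2\log K+O(1)$ for an integer $r\ge1$.
\end{Cor}

\begin{proof}
The first claim is read from the theorem. In the second, the process is in class II. Every coordinate of $\ell(u)$ is an integer combination of the logarithms of finitely many transition probabilities, so $r<\infty$.
\end{proof}

\begin{Rem}
The processes treated in Lemma~5 and Thm.~3 of Ref.~\cite{CE} form the part of class I in which both machines are finite. Neither finiteness assumption is needed. Within finite rank, the synchronizing word cannot be dispensed with if the states are to converge in information content.
\end{Rem}

\section{Sharpness}

\emph{Every finite $r$ occurs.} Draw independent symbols from $\{0,\dots,r\}$, alternating between two distributions $p$ and $p'$ with a uniformly random phase. Let $p$ be uniform, and let $p'$ be proportional to the list $(1,2,3,5,\dots)$ formed by $1$ and the first $r$ primes.

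The past and the future each reveal the phase, so $\EE=C_\mu^\pm=1$ bit. Every symbol exchanges the two states. Hence $m=2$, and the loops are the words of even length. The second coordinates of $Q$ are spanned by the logarithms of the $r$ primes. So this two-state machine has $C^\pm(K)=\frac r2\log K+O(1)$. In particular, the constant $\frac12$ in class II is optimal.

\emph{The exponent $\gamma$ can be forced arbitrarily close to one.} Fix $0<\theta<1$ and a transcendental $\xi>0$. For a binary word $w$, let $[w]=\sum_iw_i2^{-i}$. Concatenate independent blocks $w\#$, drawn alternately from
\[
\mu_1(w\#)\propto(\theta/2)^{|w|},\quad
\mu_2(w\#)\propto(\xi+[w])(\theta/2)^{|w|},
\]
and take the stationary version. It is regenerative, hence ergodic.

The remainder of a $\mu_1$-block has distribution $\mu_1$. Since $[ww']=[w]+2^{-|w|}[w']$, the remainder of a $\mu_2$-block has a distribution in the span of $\mu_1$ and $\mu_2$. So the rank is at most three. The past reveals the phase, so $\CS^+$ has atoms.

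Let $n$ be the largest integer with $K(\theta/2)^n\ge1$. Consider the blocks that lie between two $\#$'s in a window of length $K$. For each $w\in\{0,1\}^{n-1}$, erase the last bit of the first such block that equals $w0\#$ or $w1\#$, if there is one. Given the phase, the erased positions, and the rest of the window, the erased bits are independent. Each has entropy bounded below, since its odds lie between $1$ and $1+1/\xi$.

Flipping an erased bit multiplies the posterior odds of the phase by $\big((\xi+[w1])/(\xi+[w0])\big)^{\pm1}$. These factors are multiplicatively independent because $\xi$ is transcendental. So, given the same data, $\eta_K^+$ determines every erased bit.

With probability tending to one, the window holds at least $cK$ blocks for some $c>0$. Given the phase, successive blocks independently equal $w0\#$ with probability $\Omega(1/K)$. Each $w$ therefore yields an erased bit with probability bounded below. Hence
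\[
C^+(K)=\Omega(2^n)=\Omega\big(K^{1/\log(2/\theta)}\big).
\]
The process is in class II with $r=\infty$, and the exponent tends to one as $\theta\to1$.

\emph{Class III occurs.} Observe a symmetric binary Markov chain through a binary symmetric channel, with both flip probabilities in $(0,\frac12)$. The output is not independent and the symbol-labeled transition matrices are invertible, so $d=m=2$. These matrices are also positive. The two hidden states thus give mutually absolutely continuous distributions over futures, and every causal state is a mixture of them. No two causal states are mutually singular, so by Lemma~\ref{lem:atoms} there are no atoms.

\emph{Both hypotheses are needed.} A Sturmian process is ergodic and has nonatomic causal states. It has only $K+1$ words of length $K$, so $C^\pm(K)\le\log(K+1)$. A mixture of a class I and a class III process on disjoint alphabets has finite rank and a synchronizing word, yet $C^\pm(K)$ grows linearly.

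\section{Conclusion}

Finite-length causal states always recover the excess entropy. For ergodic processes of finite rank, they recover the causal states exactly when a synchronizing word exists. Otherwise the crypticity $H[\CS^+_{KL}|\CS^-_{KL}]=C^+(K)-\EE+o(1)$ diverges at the rates of Thm.~\ref{thm:main}.

This affects how a growing complexity estimate should be read. Within finite rank, sublinear growth implies a finite statistical complexity in both time directions. The excess comes from likelihood ratios among finitely many hypotheses that are never quite eliminated. Only linear growth signals an infinite statistical complexity.

We have not shown that $C^\pm(K)/K$ converges in class III, nor whether the two limits would agree. The precise growth in class II when $r=\infty$ also remains open.

\end{document}
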